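\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\b{\mathbf{b}}
\def\D{\mathbb{D}}
\def\K{\mathcal{K}}
\numberwithin{equation}{section}

\begin{document}
\title[The braid index of the boundary of a knotted ribbon]{A short proof of the braid index bound for anti-parallel boundaries of knotted ribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diao proved that the anti-parallel boundary of a ribbon tied in a special alternating knot $\mathcal K$ has braid index at least ${\rm Cr}(\mathcal K)+2$ plus an explicit term depending on the twisting of the ribbon. We give a short proof of this theorem. One skein induction bounds the total degree of the HOMFLY-PT polynomial of a doubled diagram, and the top term of the Kauffman bracket then forces the required high power of the framing variable. The argument applies without change to all alternating knots, and gives a similar bound for adequate knots.
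\end{abstract}

\maketitle

\section{Introduction}

A knotted ribbon is an annulus embedded in $\mathbb R^3$. If its core has knot type $\K$, its oriented boundary consists of two copies of $\K$ running in opposite directions. Every such link can be drawn from a given diagram $D$ of $\K$, as follows. Lay a narrow ribbon flat along $D$ and let $\D$ be the diagram of its oriented boundary, so that each crossing of $D$ gives a \emph{junction} of four crossings. Then insert $|k|$ full twists in the ribbon, whose $2|k|$ crossings have the sign of $k$, and call the result $\D_k$. Its linking number is $k-w(D)$. Here and below, $w(D)$, $c(D)$ and $s(D)$ are the writhe, the number of crossings and the number of Seifert circles of $D$, and $\b$ is the braid index.

Our purpose is to give a short proof of the following theorem of Diao \cite{Diao}.

\begin{theorem}\label{main}
Let $D$ be a reduced alternating knot diagram whose crossings all have the same sign. Then $\b(\D_k)\ge c(D)+2+\rho_k(D)$ for every integer $k$, where
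$$
\rho_k(D)=\begin{cases}
\max\{0,\,|k|-s(D)\}&\text{if } k\,w(D)\ge 0,\\
\max\{0,\,|k|+s(D)-c(D)-2\}&\text{if } k\,w(D)\le 0.
\end{cases}
$$
\end{theorem}

The theorem was motivated by the conjecture that the ropelength of an alternating knot is at least proportional to its crossing number. Its proof in \cite{Diao} computes the extreme terms of the HOMFLY-PT polynomial of $\D_k$, using flypes, spanning trees, Murasugi--Przytycki reductions and several inductions. Diao \cite{Diao2022} later obtained the bound $c(D)+2$ for every alternating knot and all but two values of $k$, which settled the conjecture. Diao and Morton \cite{DM} went on to determine $\b(\D_k)$ exactly for every alternating knot and every $k$. This later approach passes through the two-variable Kauffman polynomial. It rests on Rudolph's congruence \cite{Rudolph} between that polynomial and the HOMFLY-PT polynomial of a double, and on Thistlethwaite's analysis of the Kauffman polynomial of alternating links \cite{Th}, in the mod $2$ form given by Cromwell \cite{Cromwell}.

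None of these tools is needed here. We compare two estimates for the monomials $a^rz^t$ in the unnormalized HOMFLY-PT polynomial of $\D$:
\begin{align*}
r+t&\le 2c(D)&&\text{for every monomial,}\\
2r+t&\ge 2c(D)+2s_A(D)&&\text{for some monomial,}
\end{align*}
where $s_A(D)$ is the number of circles in the all-$A$ state of $D$. Subtraction gives a monomial with $r\ge 2s_A(D)$. The theorem then follows from two classical inequalities valid for all closed braids, those of Morton--Franks--Williams and of Bennequin.

The contribution of this paper is the first estimate, together with this way of using it. That estimate is an analogue of Thistlethwaite's bound on the total degree of the Kauffman polynomial \cite{Th}, and we prove it by the familiar reduction to descending diagrams, as in \cite{Morton}. The second estimate comes from the observation of Lickorish and Thistlethwaite \cite{LT} that parallels of adequate diagrams are adequate; we include its proof.

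Section \ref{circles} describes the circles in a diagram that we need to count, and Section \ref{homfly} states the standard facts that we quote. Theorem \ref{main} is proved in Section \ref{proofsec}. Section \ref{rope} recalls the consequence for ropelength.

\section{Seifert circles and state circles}\label{circles}

\subsection{Empty $s$-circles}
Smoothing every crossing of an oriented link diagram according to the orientation produces its Seifert circles, or \emph{$s$-circles}. Each crossing joins two different $s$-circles, and we say that they \emph{meet} this crossing. Switching or smoothing a crossing leaves the $s$-circles unchanged. An \emph{edge} is an arc of the diagram running from one crossing to the next. Each edge lies on exactly one $s$-circle.

\begin{definition}
An $s$-circle is \emph{empty} if the disk it bounds in the plane contains no other $s$-circle.
\end{definition}

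\begin{lemma}\label{signs}
If an edge of an empty $s$-circle joins two crossings and lies on the overpass at both, then these crossings have opposite signs.
\end{lemma}

\begin{proof}
The circle bounds a face of the diagram, so it turns the same way at every crossing, say to the left. At the end of the edge, the underpass therefore points to the left of the overpass. At the start of the edge, the overpass points to the left of the underpass.
\end{proof}

\subsection{State circles}
A \emph{state} $\sigma$ of a diagram chooses the $A$-smoothing or the $B$-smoothing at each crossing, and $|\sigma|$ denotes the number of resulting circles. The two smoothings do not depend on the orientation. The oriented smoothing is the $A$-smoothing at a positive crossing and the $B$-smoothing at a negative one. Let $s_A(D)$ and $s_B(D)$ be the numbers of circles in the all-$A$ and all-$B$ states of $D$.

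\begin{definition}[\cite{LT}]
A diagram is \emph{adequate} if, both in its all-$A$ state and in its all-$B$ state, the two arcs that replace any crossing lie on different circles.
\end{definition}

\begin{remark}\label{alt}
Let $D$ be a reduced alternating knot diagram, and color its $c(D)+2$ faces like a checkerboard. The circles of the all-$A$ state are the boundaries of the faces of one color, and those of the all-$B$ state are the boundaries of the others. As $D$ is reduced, no face meets a crossing twice. So $D$ is adequate and
$$
s_A(D)+s_B(D)=c(D)+2.
$$
If all crossings are positive then $s_A(D)=s(D)$, and if all are negative then $s_B(D)=s(D)$.
\end{remark}

\section{The HOMFLY-PT polynomial}\label{homfly}

Put $\delta=(a-a^{-1})/z$. We use the version $P\in\mathbb Z[a^{\pm1},z^{\pm1}]$ of the HOMFLY-PT polynomial \cite{HOMFLY,PT} that takes the value $\delta^\mu$ on the trivial link with $\mu$ components and satisfies
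\begin{equation}\label{skein}
aP(Y_+)-a^{-1}P(Y_-)=zP(Y_0).
\end{equation}
Here the diagrams $Y_+$, $Y_-$, $Y_0$ differ only at one crossing, which is positive, negative and smoothed respectively. For $F(Y)=a^{w(Y)}P(Y)$ the relation becomes
\begin{equation}\label{framed}
F(Y_+)-F(Y_-)=zF(Y_0).
\end{equation}

For a Laurent polynomial $Q$, let $E(Q)$ be the largest $r$, and $T(Q)$ the largest $r+t$, among the monomials $a^rz^t$ occurring in $Q$. Both are $-\infty$ if $Q=0$. We call $T(Q)$ the \emph{total degree}. Note that $T(\delta)=0$.

We quote three classical results. The first is Kauffman's state sum for the Jones polynomial.

\begin{proposition}[\cite{Kauffman}]\label{bracket}
If $Y$ is an oriented link diagram with $w(Y)=0$, then the substitution $a=A^4$, $z=A^{-2}-A^2$ turns $P(Y)$ into
$$
\sum_\sigma A^{c(Y)-2j(\sigma)}(-A^2-A^{-2})^{|\sigma|},
$$
where $\sigma$ runs over the states of $Y$ and $j(\sigma)$ is the number of $B$-smoothings in $\sigma$.
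\end{proposition}

\begin{proposition}[\cite{FW,Morton}]\label{MFW}
If $L$ is the closure of a braid with $n$ strands and writhe $w$, then $E(P(L))\le n-w$.
\end{proposition}

\begin{proposition}[\cite{Bennequin}]\label{Benn}
If $L$ is the closure of a braid with $n$ strands and writhe $w$, then every Seifert surface $\Sigma$ of $L$ satisfies $\chi(\Sigma)\le n-|w|$.
\end{proposition}

\section{The proof of the main result}\label{proofsec}

Throughout this section $D$ is an adequate knot diagram. We write $c$, $s_A$, $s_B$ for $c(D)$, $s_A(D)$, $s_B(D)$.

\subsection{An upper bound for $T(P(\D))$}

\begin{lemma}\label{total}
We have $w(\D)=0$ and $T(P(\D))\le 2c$.
\end{lemma}

We deduce this from a statement about general diagrams, which is better suited to induction.

\begin{lemma}\label{general}
Let $Y$ be an oriented link diagram with $N$ crossings. Let $C_1,\dots,C_m$ be empty $s$-circles of $Y$, no two of which meet the same crossing. If each $C_i$ meets a negative crossing, then $T(F(Y))\le N-2m$.
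\end{lemma}

\begin{proof}
We use induction on $N$. If $N=0$, then $m=0$ and $F(Y)$ is a power of $\delta$. Let $N>0$. Call a diagram with the same oriented projection as $Y$ \emph{admissible} if each $C_i$ meets one of its negative crossings.

Consider a positive crossing of an admissible diagram. Switching it gives another admissible diagram. Smoothing it gives a diagram $Y_0$ with $N-1$ crossings in which $C_1,\dots,C_m$ still satisfy the hypotheses, so $T(zF(Y_0))\le N-2m$ by induction. By \eqref{framed}, the switch changes $F$ only by terms of total degree at most $N-2m$. Such switches lead from every admissible diagram to the one whose crossings are all negative. \emph{It therefore suffices to prove the bound for one admissible diagram.} We shall find one that represents a trivial link.

Choose on each component a base point that lies on no $C_i$. This is possible: after running along an edge of $C_i$, a component passes to the other $s$-circle at the next crossing, and that circle is not among $C_1,\dots,C_m$. Traverse the components one after another from their base points, and at each crossing put the strand traversed first on top. The resulting diagram is descending, so it represents a trivial link.

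Suppose that $C_i$ meets at least two crossings. Its edges contain no base points, so each is traversed without interruption. At each crossing on $C_i$, the two adjacent edges of $C_i$ lie on different strands. Hence the edge of $C_i$ that is traversed first lies on the overpass at both of its ends, and $C_i$ meets a negative crossing by Lemma \ref{signs}. If instead $C_i$ meets only one crossing, then it is a curl, and we make that crossing negative without changing the link type.

We now have an admissible diagram $Y'$ of a trivial link. It has at least $m$ negative crossings, since no two $C_i$ meet the same crossing. Thus $F(Y')=a^{w(Y')}\delta^\mu$ has total degree $w(Y')\le N-2m$.
\end{proof}

\begin{figure}[htb]
\begin{tikzpicture}[scale=.6,thick,>=stealth]
\draw[->] (-1,2.4)--(-1,-2.4);
\draw[->] (1,-2.4)--(1,2.4);
\draw[white,line width=7pt] (-2,-1)--(2,-1) (-2,1)--(2,1);
\draw[->] (-2.4,-1)--(2.4,-1);
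\draw[->] (2.4,1)--(-2.4,1);
\node at (1.55,-1.55) {$+$};
\node at (-1.55,1.55) {$+$};
\node at (1.55,1.55) {$-$};
\node at (-1.55,-1.55) {$-$};
\begin{scope}[xshift=8cm,rounded corners=8pt]
\draw (-2.4,1)--(-1,1)--(-1,2.4);
\draw (-2.4,-1)--(-1,-1)--(-1,1)--(1,1)--(1,2.4);
\draw (-1,-2.4)--(-1,-1)--(1,-1)--(1,1)--(2.4,1);
\draw (1,-2.4)--(1,-1)--(2.4,-1);
\end{scope}
\end{tikzpicture}
\caption{Left: A junction of $\D$, whose central square is an empty $s$-circle. Right: The same junction in the all-$A$ state.}
\label{junction}
\end{figure}

\begin{proof}[Proof of Lemma \ref{total}]
At a junction, two stretches of the flat ribbon overlap in a square (Figure \ref{junction}, left). The ribbon always lies on the same side of its oriented boundary, so the sides of the square are oriented cyclically and form an empty $s$-circle. Apply Lemma \ref{signs} to the two sides that belong to the upper stretch. It shows that the junction has two positive and two negative crossings. Hence $w(\D)=0$ and $P(\D)=F(\D)$. Different squares have no crossing in common, so Lemma \ref{general} applies with $N=4c$ and $m=c$.
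\end{proof}

\subsection{A lower bound for $E(P(\D))$}

\begin{lemma}\label{top}
We have $E(P(\D))\ge 2s_A$.
\end{lemma}

\begin{proof}
We first find the degree of the state sum of $\D$, following \cite{LT}. The all-$A$ state of $\D$ consists of two parallel copies of each circle in the all-$A$ state of $D$ (Figure \ref{junction}, right). It has $2s_A$ circles, so its term in Proposition \ref{bracket} has degree $4c+4s_A$ in $A$.

As $D$ is adequate, the four arcs at a junction lie on four different circles, and each crossing of the junction joins two of these arcs. Changing a first smoothing from $A$ to $B$ thus merges two circles, and each further change adds at most one circle. So the term of a state with $j\ge1$ $B$-smoothings has degree at most
$$
4c-2j+2(2s_A+j-2)=4c+4s_A-4.
$$
The state sum therefore has degree exactly $4c+4s_A$.

The substitution in Proposition \ref{bracket} turns $a^rz^t$ into a rational function of $A$ whose degree (its order of growth as $A\to\infty$) is $4r+2t$. Hence some monomial $a^rz^t$ of $P(\D)$ has $2r+t\ge 2c+2s_A$. By Lemma \ref{total} it also has $r+t\le 2c$, so $r\ge 2s_A$.
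\end{proof}

\subsection{The braid index of $\D_k$}

\begin{lemma}\label{braid}
If the closure of a braid with $n$ strands and writhe $w$ represents $\D_k$, then $n-w\ge 2\max\{0,\,s_A-k\}$.
\end{lemma}

\begin{proof}
The ribbon is a Seifert surface with $\chi=0$, so $n-w\ge0$ by Proposition \ref{Benn}. It remains to treat $k<s_A$.

For every integer $i$, the links $\D_i$ and $\D_{i-1}$ differ by switching a crossing in the twists from positive to negative. The two strands there are anti-parallel, so smoothing this crossing cuts the ribbon into a disk and gives the unknot. By \eqref{skein},
$$
aP(\D_i)-a^{-1}P(\D_{i-1})=z\delta=a-a^{-1},
$$
that is, $P(\D_i)-1=a^{-2}(P(\D_{i-1})-1)$. This gives the well known twisting formula (compare \cite{Rudolph})
\begin{equation}\label{twist}
P(\D_k)-1=a^{-2k}\bigl(P(\D)-1\bigr).
\end{equation}
By Lemma \ref{top}, $P(\D)$ contains a monomial $a^rz^t$ with $r\ge 2s_A$. Both $r$ and $r-2k$ are positive, so neither constant in \eqref{twist} affects it, and $a^{r-2k}z^t$ occurs in $P(\D_k)$. Proposition \ref{MFW} now gives $n-w\ge r-2k\ge 2(s_A-k)$.
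\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Represent $\D_k$ by a closed braid with $n=\b(\D_k)$ strands and writhe $w$. Taking mirror images preserves adequacy, exchanges $s_A$ with $s_B$, and changes the signs of $k$ and $w$. Lemma \ref{braid}, applied to $D$ and to its mirror image, therefore gives
$$
n-w\ge 2\max\{0,\,s_A-k\},\qquad n+w\ge 2\max\{0,\,s_B+k\}.
$$
Adding these and using $\max\{0,x\}=x+\max\{0,-x\}$, we obtain
\begin{equation}\label{adequate}
\b(\D_k)\ge s_A+s_B+\max\{0,\,k-s_A\}+\max\{0,\,-k-s_B\}
\end{equation}
for every adequate knot diagram $D$ and every integer $k$.

Now let $D$ be as in the theorem. By Remark \ref{alt}, $D$ is adequate and $s_A+s_B=c+2$. The pair $(s_A,s_B)$ is $(s(D),\,c+2-s(D))$ if the crossings are positive, and $(c+2-s(D),\,s(D))$ if they are negative. In both cases the last two terms of \eqref{adequate} add up to $\rho_k(D)$.
\end{proof}

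\begin{remark}
Bennequin's inequality is needed for at most one value of $k$ in Lemma \ref{braid}. Indeed, unless $2k=E(P(\D))$, formula \eqref{twist} shows that $E(P(\D_k))\ge0$, and then $n-w\ge0$ already follows from Proposition \ref{MFW}.
\end{remark}

\section{Application to ropelength}\label{rope}

Let $R(\K)$ be the ropelength of a knot $\K$, and $\eta(\K)$ the least length of a polygon of type $\K$ in the cubic lattice. Since \eqref{adequate} holds for all alternating knots, the lattice argument of \cite{Diao} recovers the theorem of \cite{Diao2022}.

\begin{theorem}\label{ropethm}
Every nontrivial alternating knot $\K$ satisfies $R(\K)>({\rm Cr}(\K)+2)/56$.
\end{theorem}

The argument uses the following two estimates.

\begin{proposition}[\cite{Diao2020,DEJ}]\label{lattice}
The braid index of an oriented link in the cubic lattice is at most its length. For every nontrivial knot $\K$ we have $\eta(\K)<14R(\K)$.
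\end{proposition}

\begin{proof}[Proof of Theorem \ref{ropethm}]
Slide a shortest lattice polygon of type $\K$ along the vector $(\frac12,\frac12,\frac12)$. Any two points of the polygon differ by an integer in some coordinate, so the polygon sweeps out an embedded ribbon. After scaling by $2$, the oriented boundary of this ribbon is a lattice link of length $4\eta(\K)$. It represents $\D_k$ for some $k$, where $D$ is a reduced alternating diagram of $\K$. By \eqref{adequate}, Remark \ref{alt} and Proposition \ref{lattice},
\[
{\rm Cr}(\K)+2\le c(D)+2\le\b(\D_k)\le4\eta(\K)<56R(\K).\qedhere
\]
\end{proof}

\begin{remark}
For reduced alternating diagrams, \eqref{adequate} is an equality by \cite{DM}; we have reproved only the lower bound. For an adequate diagram $D$ of a nontrivial knot $\K$, the proof above gives $R(\K)>(s_A(D)+s_B(D))/56$.
\end{remark}

\end{document}
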